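\documentclass[11pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\renewcommand{\phi}{\varphi}
\newcommand{\FO}{\mathrm{FO}}
\newcommand{\NWTL}{\mathrm{NWTL}}
\newcommand{\call}{\mathtt{call}}
\newcommand{\ret}{\mathtt{ret}}
\newcommand{\mret}{\mathtt{mret}}
\newcommand{\Next}{{\bigcirc}}
\newcommand{\Prev}{{\ominus}}
\newcommand{\Usum}{\mathbin{\mathbf{U}^{\sigma}}}
\newcommand{\Ssum}{\mathbin{\mathbf{S}^{\sigma}}}
\newcommand{\Utree}{\mathbin{\mathbf{U}^{t}}}
\newcommand{\Stree}{\mathbin{\mathbf{S}^{t}}}
\newcommand{\Child}{\mathsf{Child}}
\newcommand{\Parent}{\mathsf{Parent}}
\newcommand{\down}[1]{{\downarrow_{#1}}}
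\newcommand{\on}{\mathrm{on}}

\begin{document}

\title[First-Order Completeness for Nested Words]
{A Short Proof of First-Order Completeness\\ for Nested Word Temporal Logic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A nested word is a finite or infinite sequence in which calls are linked
to their returns. Alur, Arenas, Barcel\'o, Etessami, Immerman and Libkin
proved that the temporal logic NWTL, whose until and since operators follow
summary paths, has the same expressive power as first-order logic over
nested words.

We give a short proof of their theorem from the definitions. It treats
finite and infinite words together, and it uses no games, no composition
theorem, and no completeness theorem for words or trees. Its main step is
a determinization in which each state of an automaton is split into three.
The three-variable property of nested words follows as a corollary.
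\end{abstract}

\maketitle

\section{Introduction}

A run of a recursive program carries two structures: the order in which
events happen, and the pairing of each call with its return. The tags of an
XML document are organized in the same way. Nested words record both
structures, and first-order logic ($\FO$) over them is a natural standard
against which to measure a specification language.

On ordinary words, linear temporal logic meets this standard by Kamp's
theorem \cite{Kamp}. Alur et al.\ \cite{AABEIL} found a counterpart for
nested words. Their logic $\NWTL$ evaluates until and since along
\emph{summary paths}, which jump over every call that returns in time. Their
main theorem says that $\NWTL=\FO$ over finite and infinite nested words.

Their proof has three layers. It encodes nested words as trees and imports
an expressive completeness theorem for finite trees \cite{Schl,Marx}. It
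passes to infinite words by an Ehrenfeucht--Fra\"iss\'e composition
argument, together with Kamp's theorem and the separation property. Finally,
it converts tree paths into summary paths through two intermediate logics,
by a case analysis that fills an appendix. One may therefore ask:
\emph{how much of this is needed?}

We show that all three layers can be replaced by a direct argument, also in
three steps.
\begin{enumerate}[(1)]
\item Make each matched return a child of its call, and every other position
a child of its predecessor. The paths of the resulting tree are already
summary paths, so its until and since operators have one-line definitions in
$\NWTL$.
\item Describe downward paths in this tree by expressions with temporal
tests. These expressions can be evaluated by deterministic automata whose
only cycles are self-loops. Hence they are closed under Boolean operations.
\item Describe a tuple of positions by the finite tree that it spans, with an
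expression on each edge. Negation is then handled by step (2), and
existential quantification by erasing a variable.
\end{enumerate}
The difficulty of the theorem lies in step (2), where it comes down to the
three transition rules in Claim~\ref{claim:main}. No step asks whether the
word is finite, and no outside result is used.

\subsection*{Related Work}

The theorem and the definitions in Sections~\ref{sec:notations}
and~\ref{sec:tl} come from \cite{AABEIL}, as does, in substance, the proof of
the easy inclusion. Apart from steps into pending returns, the paths of our
tree are the summary-down paths that \cite{AABEIL} uses for model checking.
The completeness proof there is based on a different tree. The later
completeness proof for operator precedence languages \cite{CMP} also
combines Marx's theorem with a composition argument.

Expressive completeness on trees is due to Schlingloff \cite{Schl} and Marx
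\cite{Marx}; see \cite{BDMMP} for a recent account of the infinite case. Our
path expressions are the downward expressions of Marx's Conditional XPath.
The plan of deriving completeness from their closure under complement is
his. He proves this closure for finite ordered trees by a syntactic
analysis, and combines it with the three-variable property. A related plan is
followed for message sequence charts in \cite{BFG}.

Step (3) is a tree version of the normal forms that Gabbay, Pnueli, Shelah
and Stavi \cite{GPSS} and Rabinovich \cite{Rab} use for linear orders. The
closest presentation is the recent proof of Kamp's theorem for finite words
by ten Cate and Gastin \cite{tCG}. Their forward programs and chains
correspond to our expressions and patterns on a tree with one branch. They
prove the closure properties in an appendix that we have not consulted, so
we claim no novelty for step (2) on ordinary words.

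Two ingredients of step (2) are classical. Partially ordered deterministic
automata appear in \cite{BF}. The fact that a since formula keeps its value
until it is set or reset underlies Gabbay's separation rules \cite{Gab} and
their branching-time variants \cite{LS}. Our contribution is to combine
these into a short complementation argument that works on trees, and to
choose the tree so that the argument applies directly to $\NWTL$.

\subsection*{Organization}

Section~\ref{sec:notations} fixes notation and Section~\ref{sec:tl} recalls
the logic. Section~\ref{sec:complete} contains the whole proof.
Section~\ref{sec:three} deduces the three-variable property.

\section{Notations}\label{sec:notations}

Fix a finite alphabet $\Sigma$. A \emph{nested word} is a structure
\[
\bar w=\langle U,(P_a)_{a\in\Sigma},<,\mu,\call,\ret\rangle .
\]
Its set $U$ of positions is $\{1,\dots,n\}$ or $\{1,2,\dots\}$ with the usual
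order, and $P_a$ is the set of positions carrying the letter $a$. The binary
relation $\mu$ and the unary relations $\call$ and $\ret$ obey three
conditions:
\begin{itemize}
\item[(M1)] $\mu(i,j)$ implies $\call(i)$, $\ret(j)$ and $i<j$;
\item[(M2)] $\mu$ is the graph of an injective partial function;
\item[(M3)] for every call $i$ and every return $j\ge i$, some $k\in[i,j]$
satisfies $\mu(i,k)$ or $\mu(k,j)$.
\end{itemize}
When $\mu(i,j)$ holds, we call $(i,j)$ a \emph{matched pair}, $i$ a
\emph{matched call} and $j$ a \emph{matched return}, and we write $j=r(i)$ and
$i=c(j)$. All other calls and returns are \emph{pending}. We need two
consequences of these conditions:
\begin{itemize}
\item[(N1)] if $i$ is a call and $i+1$ is a return, then $\mu(i,i+1)$;
\item[(N2)] there are no matched pairs $(i,j)$ and $(i',j')$ with
$i<i'<j<j'$.
\end{itemize}
For (N1), apply (M3) to $i$ and $i+1$. For (N2), apply it to $i'$ and $j$.

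By $\FO$ we mean first-order logic in the vocabulary of $\bar w$. Throughout,
\emph{equivalent} means equivalent over all nested words, finite and
infinite. No construction below depends on the word, so we leave $\bar w$ out
of the notation and write $i\models\phi$.

\section{Temporal Logic over Nested Words}\label{sec:tl}

\begin{definition}
Let $i\le j$. The \emph{summary path} from $i$ to $j$ starts at $i$ and stops
on reaching $j$. From a position $k<j$ it moves to $r(k)$ if $k$ is a matched
call with $r(k)\le j$, and to $k+1$ otherwise.
\end{definition}

The formulas of $\NWTL$ are built from $\top$, $\call$, $\ret$ and the
letters of $\Sigma$ by Boolean connectives and the following operators.
\begin{itemize}
\item $\Next\phi$, $\Prev\phi$, $\Next_\mu\phi$ and $\Prev_\mu\phi$ hold at $i$
iff the position $i+1$, $i-1$, $r(i)$ or $c(i)$, respectively, exists and
satisfies $\phi$.
\item $\phi\Usum\psi$ holds at $i$ iff some $j\ge i$ satisfies $\psi$, and
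$\phi$ holds at all positions other than $j$ on the summary path from $i$ to
$j$.
\item $\phi\Ssum\psi$ holds at $i$ iff some $j\le i$ satisfies $\psi$, and
$\phi$ holds at all positions other than $j$ on the summary path from $j$ to
$i$.
\end{itemize}
We write $\bot$ for $\neg\top$. An unqualified \emph{formula} is a formula of
$\NWTL$.

\section{Expressive Completeness}\label{sec:complete}

\begin{theorem}[Alur et al.\ \cite{AABEIL}]\label{thm:main}
Over finite and infinite nested words, every $\NWTL$ formula is equivalent to
an $\FO$ formula with one free variable, and conversely.
\end{theorem}

\subsection{From NWTL to FO}\label{sec:easy}

A position $z$ lies on the summary path from $x$ to $y$ iff it satisfies
\[
\on(x,z,y)\ :=\ x\le z\le y\ \wedge\
\neg\exists u\,\exists v\,\bigl(\mu(u,v)\wedge x\le u<z<v\le y\bigr).
\]
Indeed, if the path misses $z\in[x,y]$, then it jumps over $z$ along such a
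pair $(u,v)$. Conversely, given such a pair, the path never enters the open
interval between $u$ and $v$. From $u$ it would jump to $v$, and a jump into
the interval from before $u$ would contradict (N2).

With $\on$ available, every clause in the semantics of $\NWTL$ is
first-order. Induction on formulas gives $\NWTL\subseteq\FO$.

\subsection{The tree of a nested word}

Define the \emph{parent} of a position $y>1$ to be $c(y)$ if $y$ is a matched
return, and $y-1$ otherwise. Parents are smaller than their children, so this
makes $U$ a tree with root $1$. A position $z$ has at most two children:
\begin{itemize}
\item the \emph{left child} $z+1$, if this position exists and is not a
matched return;
\item the \emph{right child} $r(z)$, if $z$ is a matched call.
\end{itemize}
For example, a word of length $8$ with matched pairs $(2,7)$ and $(3,5)$ has
the branches $\langle1,2,3,4\rangle$, $\langle1,2,3,5,6\rangle$ and
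$\langle1,2,7,8\rangle$. We write $x\preceq y$ when $y$ is a descendant of $x$,
possibly $x$ itself, and $\prec$ for the strict relation. A \emph{tree path} is
a finite sequence in which each position after the first is a child of the
one before.

\begin{lemma}\label{lem:tree}\leavevmode
\begin{enumerate}[\rm(a)]
\item If $z$ has two children, then every descendant of the left child is
smaller than every descendant of the right child.
\item The tree paths are exactly the summary paths in which every position
before the last has a child.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The open interval between $z$ and $r(z)$ contains the left child of $z$. It
is closed under left children because $r(z)$ is a matched return, and under
right children by (M2) and (N2). The descendants of $r(z)$ are all at least
$r(z)$.

(b) Consider a step out of $z$ on a tree path that ends in $y$. If it goes to
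the right child, then $r(z)\le y$. If it goes to the left child and $z$ is a
matched call, then $y<r(z)$ by (a). So every step is the one prescribed for
the summary path to $y$.

Conversely, consider a step of a summary path out of a position $z$ that has
a child. The step is a tree edge by definition, except perhaps when it goes
to $z+1$ and $z+1$ is a matched return. In that case $z$ has no left child, so
it is a matched call, and $z+1$ is its right child by (N1).
\end{proof}

The formula $\mret:=\Prev_\mu\top$ holds exactly at the right children. The
formulas
\[
\Child\,\phi:=\Next(\neg\mret\wedge\phi)\vee\Next_\mu\phi,
\qquad
\Parent\,\phi:=(\neg\mret\wedge\Prev\phi)\vee\Prev_\mu\phi
\]
say that some child, or the parent, satisfies $\phi$. Let $\nu:=\Child\,\top$,
and put
\[
\alpha\Utree\beta:=\Child\bigl((\alpha\wedge\nu)\Usum\beta\bigr),
\qquad
\alpha\Stree\beta:=\Parent\bigl((\alpha\wedge\nu)\Ssum(\beta\wedge\nu)\bigr).
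\]
By Lemma~\ref{lem:tree}(b), these are the strict until and since of the tree.
That is, $\alpha\Utree\beta$ holds at $x$ iff $\beta$ holds at some $y\succ x$
and $\alpha$ holds at all $z$ with $x\prec z\prec y$. Likewise,
$\alpha\Stree\beta$ holds at $y$ iff $\beta$ holds at some $x\prec y$ and
$\alpha$ holds at all $z$ with $x\prec z\prec y$.

\subsection{From FO to NWTL}

\begin{definition}
\emph{Path expressions} are given by the grammar
\[
P\ ::=\ \beta?\ \mid\ \down{\alpha}\ \mid\ P;P\ \mid\ P\cup P,
\]
where $\alpha$ and $\beta$ are formulas. Each denotes a relation contained in
$\preceq$. The test $\beta?$ consists of the pairs $(x,x)$ with
$x\models\beta$. The descent $\down{\alpha}$ consists of the pairs $x\prec y$
such that $\alpha$ holds at all $z$ with $x\prec z\prec y$. The semicolon is
composition of relations, from left to right, and $\cup$ is union.
\end{definition}

Thus $\down{\bot}$ is the child relation. The expressions
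\[
E_{\rm left}:=\down{\bot};(\neg\mret)?;(\top?\cup\down{\top}),
\qquad
E_{\rm right}:=\down{\bot};\mret?;(\top?\cup\down{\top})
\]
relate a position to the descendants of its left and right child,
respectively.

For each $P$ and $\phi$ there is a formula $\langle P\rangle\phi$ that holds at
$x$ iff $P(x,y)$ for some $y\models\phi$. In the four cases of the grammar it
is
\[
\beta\wedge\phi,\qquad \alpha\Utree\phi,\qquad
\langle P_1\rangle\langle P_2\rangle\phi,\qquad
\langle P_1\rangle\phi\vee\langle P_2\rangle\phi .
\]
Using $\Stree$ and reversing compositions, we get in the same way a formula
$\langle P\rangle^{-}\phi$ that holds at $y$ iff $P(x,y)$ for some
$x\models\phi$.

\begin{definition}
Let $V$ be a nonempty finite set of variables. A \emph{pattern} over $V$ is a
finite rooted tree with the following data.
\begin{itemize}
\item Each variable of $V$ is attached to one node. A node may carry several
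variables, and is \emph{named} if it carries at least one.
\item Each edge has a \emph{side}, left or right. Distinct edges out of the
same node have different sides.
\item Each node $u$ has a formula $\theta_u$. Each edge $uv$ has a path
expression $P_{uv}$ that is contained, in every nested word, in $E_d$, where
$d$ is the side of the edge. These are the \emph{constraints} of the pattern.
\end{itemize}
An assignment $g\colon V\to U$ \emph{satisfies} the pattern if there is a map
$h$ from nodes to positions that sends the node of each variable $x$ to $g(x)$,
with $h(u)\models\theta_u$ for all nodes $u$ and $P_{uv}(h(u),h(v))$ for all
edges $uv$. A pattern is \emph{reduced} if each of its unnamed nodes has two
children.
\end{definition}

The inclusion $\FO\subseteq\NWTL$ rests on two lemmas, the first of which
serves to prove the second.

\begin{lemma}\label{lem:bool}
For all path expressions $P$ and $P'$, there are path expressions that denote
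$P\cap P'$ and $P\setminus P'$.
\end{lemma}

\begin{lemma}\label{lem:nf}
Every $\FO$ formula whose free variables lie in a nonempty finite set $V$ is
equivalent to a finite disjunction of reduced patterns over $V$.
\end{lemma}

A reduced pattern over $\{x\}$ has only one leaf, since leaves are named. It
therefore has no node with two children, and so no unnamed node. Thus it is a
single node $u$, and it says that $x\models\theta_u$. By Lemma~\ref{lem:nf},
every $\FO$ formula $\phi(x)$ is then equivalent to a finite disjunction of
$\NWTL$ formulas. So Theorem~\ref{thm:main} will be established once the two
lemmas are proved.

\subsection{Proof of Lemma~\ref{lem:bool}}

An \emph{ordered automaton} consists of a finite partially ordered set $Q$ of
states, an initial state $q_0$, a finite set $\Gamma$ of formulas, a transition
function $\delta\colon Q\times2^\Gamma\to Q$ such that always
$\delta(q,X)\ge q$, and an \emph{output formula} $\theta_q$ for each state $q$.

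When started at a position $x$, the automaton assigns a state to each
descendant of $x$. The state at $x$ is $q_0$. If the state at $z$ is $q$, then
the state at the children of $z$ is
$\delta(q,\{\gamma\in\Gamma: z\models\gamma\})$. The automaton
\emph{recognizes} the set of pairs $x\preceq y$ such that, when it is started
at $x$, the output formula of the state at $y$ holds at $y$. A relation is
\emph{recognizable} if a single ordered automaton recognizes it in all nested
words.

Recognizable relations are closed under union, intersection and difference:
run two automata in parallel, order pairs of states componentwise, and
combine the outputs. It therefore suffices to show that the recognizable
relations are exactly those denoted by path expressions.

\begin{claim}
Every recognizable relation is denoted by a path expression.
\end{claim}

\begin{proof}
Let $\gamma_{p,q}$ be the Boolean combination of formulas of $\Gamma$ that
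holds where the automaton would pass from $p$ to $q$. The expression
$L_q:=\top?\cup(\gamma_{q,q}?;\down{\gamma_{q,q}})$ describes staying in $q$
for zero or more steps, and $M_{p,q}:=\gamma_{p,q}?;\down{\bot}$ describes one
step from $p$ to $q$. The recognized relation is the union of
\[
L_{q_0};M_{q_0,q_1};L_{q_1};\ \cdots\ ;M_{q_{m-1},q_m};L_{q_m};\theta_{q_m}?
\]
over the finitely many chains $q_0<q_1<\dots<q_m$ in $Q$, with $m\ge0$.
\end{proof}

The next claim is the main step of the converse. While an automaton stays in
a state $q$, the effect of appending $\down{\alpha}$ obeys the same recurrence
as the formula $\alpha\Stree\theta_q$. The two may start from different values.
But both are constant until the first position where $\theta_q$ holds or
$\alpha$ fails, and after that position they agree.

\begin{claim}\label{claim:main}
If $R$ is recognizable, then so is $R':=R;\down{\alpha}$.
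\end{claim}

\begin{proof}
Let $A$ recognize $R$, and put $\sigma_q:=\alpha\Stree\theta_q$ for each state
$q$. Suppose that $A$, started at $x$, is in state $q$ at $z$, and let $y$ be a
child of $z$. Since $R(x,z)$ holds iff $z\models\theta_q$, we have
\begin{align}
R'(x,y)&\iff z\models\theta_q,\ \text{ or }\ z\models\alpha\text{ and }R'(x,z),
\label{eq:rel}\\
y\models\sigma_q&\iff z\models\theta_q,\ \text{ or }\ z\models\alpha\text{ and }
z\models\sigma_q.
\label{eq:since}
\end{align}

The new automaton has the states $(q,\eta)$ with $q\in Q$ and
$\eta\in\{\bot,\top,\sigma_q\}$. The output of $(q,\eta)$ is $\eta$, and the
initial state is $(q_0,\bot)$. Suppose that the state at $z$ is $(q,\eta)$, and
that $A$ passes from $q$ to $q'$ at $z$. The next state is chosen as follows.
\begin{enumerate}[(i)]
\item If $q'\ne q$, go to $(q',b)$, where $b\in\{\bot,\top\}$ is the truth
value of $\theta_q\vee(\alpha\wedge\eta)$ at $z$.
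\item If $q'=q$ and $z\models\theta_q\vee\neg\alpha$, go to $(q,\sigma_q)$.
\item If $q'=q$ and $z\models\neg\theta_q\wedge\alpha$, stay in $(q,\eta)$.
\end{enumerate}
These rules consult finitely many formulas at $z$. Declare
$(q,\eta)<(q',\eta')$ when $q<q'$, or when $q=q'$, $\eta\in\{\bot,\top\}$ and
$\eta'=\sigma_q$. Every change of state goes up in this order, so we have an
ordered automaton. Its first component is the state of $A$.

Start it at $x$. We show, by induction down the tree, that if its state at $z$
is $(q,\eta)$, then
\[
z\models\eta\iff R'(x,z).
\]
At $z=x$ both sides are false. Assume the equivalence at $z$, and let $y$ be a
child of $z$. Under rule (i), $b$ is the truth value of $R'(x,y)$, by
\eqref{eq:rel}. Under rule (ii), the right-hand sides of \eqref{eq:rel} and
\eqref{eq:since} both reduce to $z\models\theta_q$, so $R'(x,y)$ holds iff
$y\models\sigma_q$. Under rule (iii), \eqref{eq:rel} and \eqref{eq:since} show
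that $R'(x,\cdot)$ and $\sigma_q$ keep their truth values from $z$ to $y$. So do
$\bot$ and $\top$, and hence the equivalence persists whichever of the three
$\eta$ is.
\end{proof}

It follows by induction on $P$ that $R;P$ is recognizable for every
recognizable $R$. For a test $\beta?$, conjoin $\beta$ to all outputs. For
$\down{\alpha}$, use Claim~\ref{claim:main}. For the other cases, use
$R;(P_1;P_2)=(R;P_1);P_2$ and $R;(P_1\cup P_2)=(R;P_1)\cup(R;P_2)$.

Finally, the identity relation is recognized by an automaton that starts with
output $\top$ and moves at once to a sink with output $\bot$. Taking it for $R$
shows that every path expression is recognizable. This proves
Lemma~\ref{lem:bool}.\qed

\subsection{Proof of Lemma~\ref{lem:nf}}

The \emph{shape} of a reduced pattern is what remains when its constraints are
forgotten: the tree, the sides and the places of the variables. We identify
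isomorphic shapes. There are finitely many shapes over $V$, because a shape
has at most $|V|$ named nodes, and fewer unnamed nodes than leaves.

An assignment $g$ also has a shape. Write $\sqcap$ for the lowest common
ancestor, and let
\[
K_g:=\{g(x)\sqcap g(y): x,y\in V\}.
\]
This set is closed under $\sqcap$: if $g(x)\sqcap g(x')$ and
$g(y)\sqcap g(y')$ are incomparable, then their lowest common ancestor is
$g(x)\sqcap g(y)$. Hence $K_g$ is a rooted tree under $\preceq$, and distinct
children of $u$ in $K_g$ descend from distinct children of $u$ in the nested
word. This gives each edge a side. Attach each variable $x$ to $g(x)$. An
unnamed node is then the lowest common ancestor of two incomparable nodes, so
it has two children. Thus $K_g$ is a shape, the \emph{shape of $g$}.

\begin{claim}\label{claim:shape}
An assignment $g$ satisfies a reduced pattern iff $K_g$ is the shape of the
pattern and every constraint holds at the corresponding node or edge of $K_g$.
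\end{claim}

\begin{proof}
The condition is plainly sufficient. For necessity, let $h$ witness that $g$
satisfies the pattern. Since $P_{uv}\subseteq E_d$, the map $h$ sends each edge
to a proper descent on the prescribed side. So it is injective, and it
preserves sides and lowest common ancestors. In a reduced pattern every node
is the lowest common ancestor of two named nodes, possibly equal. Therefore
$h$ is determined by $g$ and is an isomorphism onto $K_g$.
\end{proof}

The \emph{trivial pattern} of a shape has $\top$ at every node and $E_d$ at
every edge of side $d$. It is satisfied exactly by the assignments of that
shape. We now prove the lemma by induction on the length of the $\FO$ formula,
for all $V$ at once.

\smallskip\noindent\emph{Atomic formulas.}
The shape of $g$ decides $x=y$. It also decides $x<y$, by
Lemma~\ref{lem:tree}(a) and because proper ancestors are smaller than their
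descendants. So these two formulas are disjunctions of trivial patterns. For
$P_a(x)$, $\call(x)$ or $\ret(x)$, take all trivial patterns and put $a$,
$\call$ or $\ret$ at the node of $x$. The formula $\mu(x,y)$ says that $y$ is
the right child of $x$. For it, take the trivial patterns that have a right
edge from the node of $x$ to the node of $y$, and put $\down{\bot};\mret?$ on
that edge.

\smallskip\noindent\emph{Boolean connectives.}
By distributivity and De Morgan's laws, it suffices to treat the conjunction
of two reduced patterns and the negation of one. In both cases we use
Claim~\ref{claim:shape}, and Lemma~\ref{lem:bool} supplies the path expressions.
Two patterns of different shapes are never satisfied together, so their
conjunction is the empty disjunction. For two patterns of the same shape,
conjoin the formulas at each node and intersect the expressions at each edge.

An assignment fails to satisfy a reduced pattern of shape $S$ iff it has
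another shape, or it has shape $S$ and violates some constraint. The first
case is covered by the trivial patterns of the other shapes. The second is
covered by the patterns obtained from the trivial pattern of $S$ by putting
$\neg\theta_u$ at one node $u$, or $E_d\setminus P_{uv}$ at one edge $uv$ of
side $d$.

\smallskip\noindent\emph{Existential quantification.}
Consider $\exists y\,\phi$, where we may assume $y\notin V$. Write $\phi$ as a
disjunction of patterns over $V\cup\{y\}$, and erase the variable $y$ from each
of them. The resulting disjunction is equivalent to $\exists y\,\phi$, but its
patterns need not be reduced. As long as a pattern has an unnamed node $u$
with fewer than two children, delete $u$ as follows. Since $V$ is nonempty,
$u$ is not the only node, and there are three cases.
\begin{itemize}
\item If $u$ is a leaf with parent $t$, conjoin
$\langle P_{tu}\rangle\theta_u$ to $\theta_t$.
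\item If $u$ is the root and $v$ is its child, conjoin
$\langle P_{uv}\rangle^{-}\theta_u$ to $\theta_v$.
\item If $u$ has a parent $t$ and a child $v$, join $t$ to $v$ by an edge with
the side of $tu$ and the expression $P_{tu};\theta_u?;P_{uv}$. If $d$ is that
side, this expression is contained in $E_d$, because $P_{tu}$ is.
\end{itemize}
In each case the new constraint says exactly that a suitable value of $h(u)$
exists, so the same assignments satisfy the pattern. Each deletion removes a
node, so the process ends with a reduced pattern. This proves
Lemma~\ref{lem:nf}, and with it Theorem~\ref{thm:main}.\qed

\section{The Three-Variable Property}\label{sec:three}

Let $\FO^3$ be the set of $\FO$ formulas written with the variables $x,y,z$
only. The following result is proved in \cite{AABEIL} by a separate argument
with pebble games. Here it can be read off the normal form.

\begin{corollary}
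Over finite and infinite nested words, every $\FO$ formula $\phi(x,y)$ is
equivalent to an $\FO^3$ formula.
\end{corollary}

\begin{proof}
By (M2) and (N2), the matched pairs $(u,v)$ with $u<z<v$ are nested in one
another. If one of them has $x\le u$ and one has $v\le y$, then the inner of
the two has both properties. So the existential subformula of $\on(x,z,y)$ is
equivalent to
\[
\exists y\,\bigl(x\le y<z\wedge\exists x\,(\mu(y,x)\wedge z<x)\bigr)\ \wedge\
\exists x\,\bigl(z<x\le y\wedge\exists y\,(\mu(y,x)\wedge y<z)\bigr).
\]
With variables reused, the translation of Section~\ref{sec:easy} therefore
lands in $\FO^3$. By Lemma~\ref{lem:tree}(b), $x\preceq y$ is equivalent to
$x\le y\wedge\forall z\,\bigl((\on(x,z,y)\wedge z<y)\to\nu(z)\bigr)$. By
induction, every path expression is then definable in $\FO^3$, since a descent
or a composition needs just one auxiliary variable. A reduced pattern over
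$\{x,y\}$ has at most one unnamed node, which we quantify as $z$. Now apply
Lemma~\ref{lem:nf}.
\end{proof}

\section{Conclusion}

The first-order completeness of $\NWTL$ follows from a suitable choice of
tree, a determinization, and an induction on first-order formulas. The
translation is effective, and it produces one temporal formula that is correct
on all nested words, including infinite ones and those with pending calls and
returns. Infinite words need no extra work because the tree path between two
positions is always finite. Branching needs none in the determinization
because its only new temporal formulas, the $\sigma_q$, look toward the root,
where the path is unique. On words with no calls or returns, summary paths are
intervals, so the argument also proves Kamp's theorem for finite words and
$\omega$-words.

\end{document}
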